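# An elementary proof that Lorentzian strata are balls with the Dressian removed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker, Huh, Kummer and Lorscheid proved that the projectivized space of Lorentzian polynomials with a given support is a closed ball with the Dressian removed from its boundary, and that it is homeomorphic to the thin Schubert cells over all triangular hyperfields. We give a short proof of the full theorem: for all polymatroids, for weak and strong representations, and for the orbit spaces. The Lorentzian part reduces to three elementary lemmas about a single matrix.

## 1. Introduction

### The theorem

Let $\Delta^d=\{a\in\mathbb N^n:\sum_i a_i=d\}$ and fix a nonempty set $J\subseteq\Delta^d$. We work in logarithmic coordinates. For $x\in\mathbb R^J$, put $\rho(a)=e^{x(a)}$ for $a\in J$, and $\rho(a)=0$ for all other $a\in\mathbb Z^n$.

The function $x$ is *M-concave* if, whenever $a,b\in J$ and $a_i<b_i$, there is $j$ with $a_j>b_j$ and
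$$\rho(a)\rho(b)\le\rho(a+e_i-e_j)\,\rho(b-e_i+e_j).\tag{1}$$
We assume that $J$ is *M-convex*, meaning that $x=0$ is M-concave. We call this assumption the *exchange axiom*.

Let $f_x=\sum_a\rho(a)\xi^a/a!$. For $\alpha\in\Delta^{d-2}$, the Hessian of $\partial^\alpha f_x$ is
$$H_\alpha(x)=\big(\rho(\alpha+e_i+e_j)\big)_{i,j}.$$
Its zero pattern depends only on $J$ and $\alpha$.

Let $0<q<\infty$. We define closed subsets $L,D,R^w_q,V$ of $\mathbb R^J$ by imposing a condition on every matrix $A=H_\alpha(x)$. For $L$, the condition is that $A$ has at most one positive eigenvalue. For the others it is that, for all indices $i,j,k,l$, not necessarily distinct,
$$D:\qquad A_{ij}A_{kl}\le\max(A_{ik}A_{jl},\,A_{il}A_{jk}),\tag{2}$$
$$R^w_q:\qquad (A_{ij}A_{kl})^{1/q}\le(A_{ik}A_{jl})^{1/q}+(A_{il}A_{jk})^{1/q},\tag{3}$$
$$V:\qquad A_{ij}=0\ \Longrightarrow\ A_{ik}A_{jl}=A_{il}A_{jk}.\tag{4}$$
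Condition (4) says that rows $i$ and $j$ are linearly dependent whenever $A_{ij}=0$.

The polynomial $f_x$ is Lorentzian if and only if $x\in L$ [6, Theorem 2.25]. This standard characterization is also the starting point of [2], and we take it as the definition.

For $\beta\in\Delta^{d+1}$ and $\gamma\in\Delta^{d-1}$, put
$$P_j=\rho(\beta-e_j)\,\rho(\gamma+e_j).$$
Given also $\alpha\in\mathbb N^n$ with $\alpha\le\beta$, $\alpha\le\gamma$ and $\sum_j\alpha_j\le d-2$, the associated *Plücker list* contains each $P_j$ exactly $\beta_j-\alpha_j$ times. The lists of length three are the triples of products in (3).

A list $(y_1,\dots,y_r)$ is *$q$-null* if $y_k^{1/q}\le\sum_{l\ne k}y_l^{1/q}$ for all $k$. This means that it sums to zero in Viro's triangular hyperfield $\mathbb T_q$. Let $R_q$ be the set of $x$ for which every Plücker list is $q$-null. Thus $R_q$ and $R_q^w$ are the spaces of strong and weak $\mathbb T_q$-representations of $J$.

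We record three immediate facts.

* Every M-concave function lies in $D$. Indeed, (2) is trivial if $\{i,j\}$ meets $\{k,l\}$, and is a case of (1) otherwise. In particular $0\in D$.
* The set $D$ is a cone, and $D\subseteq R^w_q\subseteq V$. Since $0\in V$, each equation imposed by (4) either reads $0=0$ or is a homogeneous linear equation in $x$. So $V$ is a linear subspace.
* Let $\mathcal A\subseteq\mathbb R^J$ be the space of restrictions of affine functions. Adding an element of $\mathcal A$ changes each Hessian by a positive diagonal congruence, and each Plücker list by a positive factor. So all our sets are invariant under $\mathcal A$.

**Theorem** (Baker–Huh–Kummer–Lorscheid [2]). *Let $J$ be M-convex, let $0<q<\infty$, and let $W\subseteq\mathcal A$ be a linear subspace. Let $B$ be the closed unit ball of any norm on $V/W$. Then each of $L/W$, $R_q/W$ and $R^w_q/W$ is homeomorphic to*
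$$B\setminus(\partial B\cap D/W).$$

This is a dense open subset of $B$. So the three spaces are manifolds with boundary of dimension $\dim V/W$, and adding one point for each ray of $D/W$ compactifies them to a ball.

For $W=\mathbb R\mathbf 1$, the spaces are $\mathbb P\mathrm L_J$, $\mathrm{Gr}_J(\mathbb T_q)$ and $\mathrm{Gr}^w_J(\mathbb T_q)$. The cone $D/W$ is the Dressian of $J$, and $\dim V-1$ is the Tutte rank. For $W=\mathcal A$, we get the orbit spaces and the reduced Dressian. Section 5 checks these identifications against the conventions of [2].

### Previous work and what is new

To my knowledge, the only previous proof is the one in [2, §§2–4]. The sequel [3] quotes the theorem and studies inclusions between the spaces.

We keep the idea of [2] that these sets are star-shaped in logarithmic coordinates. The radial map in Proposition 1 and the subadditivity argument for $\mathbb T_q$ also come from there. The new contribution is the treatment of $L$, which takes up most of the original proof.

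| Step | Ingredients in [2] | Here |
|---|---|---|
| $L\subseteq V$ | Multi-affine parts, real stability, and [5, Lemma 6.1] | Lemma 2 |
| $L$ contracts into its interior | Structure of rank two polymatroids; a simplification theorem and a biregular parametrization; [6, Lemma 3.24]; a rank computation; zeros of an analytic determinant; two criteria for strong star-shapedness | Lemma 4, applied to a principal submatrix |
| The rays in $L$ | [6, Theorems 3.14 and 3.20]; Puiseux series and Tarski's principle; preservation of the Lorentzian property by fractional normalization operators | Lemmas 2 and 3, and a limit |

The main saving comes from identity (6). It shows directly that a contracted point is interior, so star-shapedness does not have to be proved first and made strict afterwards.

We use only elementary linear algebra and calculus, including the Schur product theorem: entrywise products of positive semidefinite matrices are positive semidefinite. Two combinatorial facts that [2] quotes from the companion paper [1] are also proved here, in Lemma 5. The citations attached to the lemmas give credit and are not used in the proofs.

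## 2. A criterion

Throughout, interiors of subsets of $V$ are taken relative to $V$.

**Proposition 1.** *Let $Z\subseteq\mathbb R^J$ be closed, with $Z+W=Z$. Suppose that*

1. *$D\subseteq Z\subseteq R^w_q$ for some $0<q<\infty$;*
2. *there is $p\in V$ such that $(1-t)p+tZ\subseteq\operatorname{int}Z$ for all $0<t<1$.*

*Then $Z/W$ is homeomorphic to $B\setminus(\partial B\cap D/W)$.*

*Proof.* Letting $t\to0$ in condition 2 gives $p\in Z$. Applying the condition to $p$ itself gives $p\in\operatorname{int}Z$.

The ray $p+\mathbb R_{\ge0}v$ lies in $Z$ if and only if $v\in D$. Indeed, if $v\in D$ and $s\ge0$, then $(s/t)v\in Z$, so $(1-t)p+sv\in Z$, and we let $t\to0$. Conversely, if the ray lies in $Z$, raise inequality (3) for $p+sv$ to the power $q/s$. Letting $s\to\infty$ gives (2) for $v$.

Let $K$ be the image of $Z-p$ in $V/W$. It is a closed neighbourhood of $0$, and $tK\subseteq\operatorname{int}K$ for $0<t<1$. Its gauge $g(z)=\inf\{r>0:z\in rK\}$ therefore satisfies
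$$\{g\le r\}=rK,\qquad\{g<r\}=r\operatorname{int}K\qquad(r>0).$$
Hence $g$ is continuous. It is positively homogeneous, and it vanishes exactly on $D/W$.

Consider the maps
$$z\longmapsto\frac{z}{1-g(z)+\|z\|},\qquad y\longmapsto\frac{y}{1-\|y\|+g(y)},$$
defined on $K=\{g\le1\}$ and on $B\setminus(\partial B\cap D/W)$ respectively. Both denominators are positive on these domains. The first map takes values in $B$, and the second in $K$. By homogeneity, if either map sends a point to another, the two denominators at these points have product $1$. So the maps are mutually inverse homeomorphisms. ∎

## 3. Lorentzian polynomials

Call a symmetric matrix with nonnegative entries *Lorentzian* if it has at most one positive eigenvalue. This holds, for example, if it is negative semidefinite on a hyperplane. A Lorentzian matrix satisfies the reverse Cauchy–Schwarz inequality
$$(y^TAy)(z^TAz)\le(y^TAz)^2\qquad\text{whenever }z^TAz\ge0,\tag{5}$$
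since otherwise $y$ and $z$ would span a plane on which $A$ is positive definite.

The first lemma is Ptolemy's inequality. It is proved in [3, §3] by determinants and a case distinction.

**Lemma 2.** *A Lorentzian matrix satisfies (3) with $q=2$.*

*Proof.* For $\lambda,\mu>0$, put $y=\lambda\mu e_i+e_j$ and $z=e_k/\mu+e_l/\lambda$. Then $y^TAy\ge2\lambda\mu A_{ij}$ and $z^TAz\ge2A_{kl}/(\lambda\mu)$. By (5),
$$2\sqrt{A_{ij}A_{kl}}\le y^TAz=(\lambda A_{ik}+A_{jl}/\lambda)+(\mu A_{il}+A_{jk}/\mu).$$
Take the infimum over $\lambda$ and $\mu$. ∎

The second lemma is a form of the classical fact that tree metrics have negative type; see [6, Theorem 3.14] and [3, Appendix A]. We use the usual reduction to ultrametrics, with a normalization that allows arbitrary zero entries.

**Lemma 3.** *A symmetric nonnegative matrix satisfying (2) is Lorentzian.*

*Proof.* We may assume that there are no zero rows. Put $u_i=\max_lA_{il}$ and $U_{ij}=A_{ij}/(u_iu_j)$. In (2), choose $l$ with $A_{kl}=u_k$ and divide by $u_iu_ju_k$. This gives
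$$U_{ij}\le\max(U_{ik},U_{jk}).$$
So for each $r\ge0$, the relation $U_{ij}\le r$ is symmetric and transitive. Its $0/1$ matrix $E_r$ is a direct sum of all-ones blocks and a zero block, and is thus positive semidefinite. With $M=\max_{i,j} U_{ij}$,
$$U=\int_0^M(\mathbf 1\mathbf 1^T-E_r)\,dr.$$
Hence $U$ is negative semidefinite on $\mathbf 1^\perp$, and $A$ is congruent to $U$. ∎

The third lemma is the key step. Fractional entrywise powers are known to preserve the Lorentzian signature [4], [6, Lemma 3.24]. Monod [9] uses the binomial series and Schur's theorem in the same way for hyperbolic kernels. Strictness for distance matrices goes back to Schoenberg [11]; see also [8, Lemma 3.10]. We need a strict version that treats zero and nonzero diagonal entries together.

**Lemma 4.** *Let $A$ be a Lorentzian matrix with positive off-diagonal entries, and let $t,\theta\in(0,1)$. Then $A'=(\theta^{\delta_{ij}}A_{ij}^t)_{i,j}$ is negative definite on a hyperplane.*

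*Proof.* The $1\times1$ case is trivial. Otherwise $u=\kappa A\mathbf 1$ has positive entries for every $\kappa>0$. For large $\kappa$, the matrix $uu^T-A$ has nonnegative entries, and it is positive semidefinite by (5) with $z=\mathbf 1$.

Dividing $A_{ij}$ by $u_iu_j$ changes $A'$ by a congruence. So we may assume that
$$A=\mathbf 1\mathbf 1^T-G,$$
where $G$ is positive semidefinite with entries in $[0,1]$.

For $0\le s\le1$, the binomial series gives $(1-s)^t=1-\sum_{k\ge1}c_ks^k$, with every $c_k>0$. Write $G^{\circ k}$ for the entrywise power. For $y\perp\mathbf 1$ we obtain
$$-y^TA'y=\sum_{k\ge1}c_k\,y^TG^{\circ k}y+(1-\theta)\sum_iA_{ii}^t\,y_i^2.\tag{6}$$
Every summand is nonnegative, by the Schur product theorem.

Suppose that all summands vanish. The last sum shows that $y_i=0$ whenever $A_{ii}>0$. Since the off-diagonal entries of $G$ lie in $[0,1)$, we also have
$$0=\lim_{k\to\infty}y^TG^{\circ k}y=\sum_{i:\,A_{ii}=0}y_i^2.$$
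Thus $y=0$. ∎

**Proof of the Theorem for $L$.** Lemmas 2 and 3 give $D\subseteq L\subseteq R_2^w$. It remains to verify condition 2 of Proposition 1.

*The centre.* Put $p(a)=-\frac12\sum_ia_i^2$. Then
$$p(\alpha+e_i+e_j)=p(\alpha)-(\alpha_i+\tfrac12)-(\alpha_j+\tfrac12)-\delta_{ij}.$$
So the nonzero entries of $H_\alpha(p)$ have the form $r_ir_je^{-\delta_{ij}}$ with all $r_i>0$.

We check (4) for $p$. Suppose $A_{ij}=0$. The two products in (4) vanish together, because $0\in V$. If they are nonzero, then $k,l\notin\{i,j\}$, so both equal $r_ir_jr_kr_l$. Hence $p\in V$.

*Discarding dependent rows.* Ignore those $\alpha$ with $H_\alpha=0$. For each remaining $\alpha$, choose a maximal set $I_\alpha$ of indices of nonzero rows such that the principal submatrix $H_\alpha[I_\alpha]$ has positive off-diagonal entries. This choice uses only the zero pattern.

Let $x\in V$. By maximality and (4), every row of $H_\alpha(x)$ is a multiple of a row indexed by $I_\alpha$. Row and column operations then show that $H_\alpha(x)$ is congruent to $H_\alpha(x)[I_\alpha]\oplus0$. Therefore a point $x\in V$ lies in $L$ if and only if every $H_\alpha(x)[I_\alpha]$ is Lorentzian.

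*Contraction.* Let $x\in L$ and $0<t<1$, and put $x'=(1-t)p+tx\in V$. Up to a positive diagonal congruence, $H_\alpha(x')[I_\alpha]$ is the matrix $A'$ of Lemma 4, with $A=H_\alpha(x)[I_\alpha]$ and $\theta=e^{t-1}$. So it is negative definite on a hyperplane. This is an open condition, and there are finitely many $\alpha$. Hence a neighbourhood of $x'$ in $V$ lies in $L$. ∎

## 4. Triangular hyperfields

To handle strong representations, we pass from three-term lists to longer ones. Part (a) below is Murota's local exchange theorem [10, Theorem 6.4]. Part (b) is the equality of weak and strong representations over the degenerate triangular hyperfield, from [1]. We prove both with the same induction scheme.

**Lemma 5.**

(a) *Every $x\in D$ is M-concave, and each of its Plücker lists attains its maximum at least twice.*

(b) *If $x\in V$ and a Plücker list of $x$ has exactly two nonzero entries, then they are equal.*

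We first finish the proof of the Theorem.

**Proof of the Theorem for $R_q$ and $R_q^w$.** Take any family of Plücker lists that includes those of length three. Let $Z$ be the set of $x$ for which all lists in the family are $q$-null. Then $Z$ is closed and $\mathcal A$-invariant, and $D\subseteq Z\subseteq R_q^w$ by Lemma 5(a). We verify condition 2 of Proposition 1 with $p=0$.

By Lemma 5(a) for $x=0$, no list has exactly one nonzero entry. So, by Lemma 5(b), lists with at most two nonzero entries are $q$-null on all of $V$.

Let $x\in Z$ and $0<t<1$. If a list $(y_1,\dots,y_r)$ of $x$ in the family has at least three nonzero entries, strict subadditivity of $s\mapsto s^t$ gives
$$y_k^{t/q}\le\Big(\sum_{l\ne k}y_l^{1/q}\Big)^t<\sum_{l\ne k}y_l^{t/q}\qquad\text{for all }k.$$
So $tx$ satisfies the inequalities of all these lists strictly, and $tx\in\operatorname{int}Z$. ∎

For lists of length three, the statements about lists in Lemma 5 hold by definition. So the proofs for $L$ and $R_q^w$ do not depend on the following argument.

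**Proof of Lemma 5.** Fix $a\in J$ and an index $i$, and put $\beta=a+e_i$. Consider the vectors $\gamma\in\Delta^{d-1}$ with
$$\gamma_i\ge a_i,\qquad\gamma+e_i\in J,\tag{7}$$
and write $S=S(\gamma)=\{j:a_j>\gamma_j\}$. Note that $i\notin S$.

If a nonzero term $P_i$ is listed exactly once in a Plücker list, we are in this situation with $a=\beta-e_i$, because $a_i=\alpha_i\le\gamma_i$. Moreover, every $P_j$ with $j\in S$ then occurs in that list.

We use induction on $\|a-\gamma\|_1$. In the base case $\gamma\le a$, we have $a=\gamma+e_j$ for some $j$, so $S=\{j\}$ and $P_i=P_j$.

Otherwise, choose $k$ with $\gamma_k>a_k$ and put $A=H_{\gamma-e_k}(x)$. Call $l\in S$ *admissible* if $A_{il}>0$. An admissible index exists, by the exchange axiom for $a$ and $\gamma+e_i$ at the coordinate $k$. For admissible $l$, the vector $\gamma'=\gamma-e_k+e_l$ satisfies (7), is closer to $a$, and has $S(\gamma')\subseteq S$. For all $j$,
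$$\rho(\gamma+e_j)=A_{jk},\qquad\rho(\gamma'+e_j)=A_{jl}.$$

**(a)** It suffices to prove $P_i\le\max_{j\in S}P_j$. This is (1) with $b=\gamma+e_i$, and it also rules out a unique maximum in a list. By continuity, it is enough to fix *positive* numbers $w_j\ge\rho(\beta-e_j)/\rho(a)$ and prove
$$\rho(\gamma+e_i)\le\max_{j\in S}w_j\,\rho(\gamma+e_j).$$
This holds in the base case.

In the inductive step, choose $l\in S$ maximizing $w_lA_{il}$. This index is admissible, so induction gives $j\in S$ with $0<A_{il}\le w_jA_{jl}$. By maximality,
$$w_jA_{ij}\le w_lA_{il}\le w_lw_jA_{jl},$$
so $A_{ij}\le w_lA_{jl}$. Now (2) gives
$$A_{ik}A_{jl}\le\max(A_{il}A_{jk},\,A_{ij}A_{lk})\le A_{jl}\max(w_jA_{jk},\,w_lA_{lk}).$$
Divide by $A_{jl}>0$.

**(b)** We may assume that the two entries are $P_i$ and $P_m$ with $i\ne m$, each listed once. Then
$$a_m\le\gamma_m+1,\qquad P_j=0\ \text{ for all }j\in S\setminus\{m\}.\tag{8}$$
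We show that (7) and (8) imply $P_i=P_m$. This holds in the base case, where they force $S=\{m\}$.

In the inductive step, put $w_j=\rho(\beta-e_j)$ and $N=\{j\in S\setminus\{m\}:w_j>0\}$. By (8), $A_{jk}=0$ for $j\in N$. We claim that some admissible $l$ satisfies
$$A_{jl}=0\ \text{ for all }j\in N,\qquad A_{kl}A_{im}=0.\tag{9}$$

Suppose first that some $l\in N$ indexes a nonzero row of $A$. Since $A_{kl}=0$ and $A_{ik}>0$, condition (4) makes row $l$ a positive multiple of row $k$. This $l$ is admissible and satisfies (9).

Suppose instead that all rows indexed by $N$ vanish. If $A_{im}>0$, apply the exchange axiom to $a$ and $\gamma-e_k+e_m+e_i$ at the coordinate $i$. Since $a_m\le\gamma_m+1$ and $a_k<\gamma_k$, it gives $j\in S\setminus\{m\}$ with $w_j>0$ and $A_{jm}>0$, a contradiction. So $A_{im}=0$, and any admissible $l$ satisfies (9). This proves the claim.

By the first part of (9), $\gamma'$ satisfies (8), so induction gives $w_iA_{il}=w_mA_{ml}$. By the second part and (4), $A_{ik}A_{ml}=A_{il}A_{mk}$. Therefore
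$$w_iA_{ik}A_{il}=w_mA_{ik}A_{ml}=w_mA_{mk}A_{il}.$$
Dividing by $A_{il}>0$ gives $P_i=P_m$. ∎

## 5. Agreement with the conventions of [2]

**The range of the Plücker relations.** Let $\delta^-$ and $\delta^+$ be the coordinatewise minimum and maximum of $J$. In [2], only the lists with $\delta^-\le\alpha$ and $\beta+\gamma-\alpha\le\delta^+$ are imposed. Our proof covers every family containing the three-term lists, so it suffices to see that the omitted three-term lists impose no condition.

Suppose one of the two bounds fails in coordinate $m$. Then any nonzero product $A_{ij}A_{kl}$ in the list has $m\in\{i,j\}$ and $m\in\{k,l\}$. So either the list is zero, or its indices are $m,m,j,l$ and its nonzero entries are two or three copies of $A_{mj}A_{ml}$. In both cases it is $q$-null for all $x$ and $q$.

**The Dressian and the ambient space.** A list is null over $\mathbb T_0$ if its maximum occurs at least twice. It is null over $\mathbb T_\infty$ if this holds or it has at least three nonzero entries. By Lemma 5, $D$ and $V$ are therefore the logarithms of the representation spaces over $\mathbb T_0$ and $\mathbb T_\infty$, weak or strong, and $D$ is the set of M-concave functions.

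Thus $V=V_J$ and $D/\mathbb R\mathbf 1=\mathrm{Dr}_J$ in the notation of [2, §3.3]. The opposite sign convention for the Dressian gives the same theorem, via the antipodal map of $B$.

**The Tutte rank.** In [2, §3.3], the Tutte rank is defined as $\dim V_J/\mathbb R\mathbf 1$. It is also the rank of the Tutte group [7, 1]. Indeed, modulo its sign element, that group is the degree zero part of the abelian group with generators $X_a$ for $a\in J$, and with one relation for each Plücker list having two nonzero entries, equating those entries. By Lemma 5(b), its space of homomorphisms to $\mathbb R$ is $V/\mathbb R\mathbf 1$.
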